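\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,bm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\bF}{\bm F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\mfb}{\mathfrak b}
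\newcommand{\mfc}{\mathfrak c}
\newcommand{\gp}[1]{\langle #1\rangle}

\begin{document}

\title[Outer automorphisms of finitely presented simple groups]{Algebraic actions and outer automorphisms of finitely presented simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every finite group is the outer automorphism group of an infinite, finitely presented simple group. The same holds for every finitely presented subgroup of $\GL_m(\Z)$ without non-trivial unipotent elements, and hence for every finitely presented virtually special group. The simple groups are topological full groups of algebraic actions. We compute their automorphisms by groupoid rigidity and prescribe the answer using reflection groups.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the question of which groups occur as the outer automorphism group of a finitely presented simple group. The most basic case asks whether all finite groups occur. We answer this affirmatively.

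\begin{theorem*}[Example~\ref{ex:finite}]
For every finite group $Q$, there are infinitely many pairwise non-isomorphic infinite simple groups $S$ of type $\mathrm F_\infty$ with $\Out(S)\cong Q$.
\end{theorem*}

For trivial $Q$, these are finitely presented simple groups all of whose automorphisms are inner. The construction is not limited to finite groups, as the following two consequences show.

\begin{corollary*}[Example~\ref{ex:special}]
Let $Q$ be a finitely presented group with a finite index subgroup that embeds into a right-angled Artin group. Then $Q\cong\Out(S)$ for a finitely presented simple group $S$.
\end{corollary*}

This covers finitely generated free groups, Abelian groups and Coxeter groups, as well as the fundamental groups of closed surfaces and of closed hyperbolic $3$-manifolds.

\begin{corollary*}[Example~\ref{ex:wild}]
There is a finitely presented simple group whose outer automorphism group is finitely presented and has unsolvable conjugacy problem. There is another whose outer automorphism group is finitely generated but not finitely presented.
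\end{corollary*}

\subsection*{Context}
Matumoto proved that every group is the outer automorphism group of some group \cite{Mat}, and Droste, Giraudet and G\"obel showed that the latter can be taken to be simple \cite{DGG}. For countable groups, Bumagin and Wise obtained finitely generated realizations \cite{BW}, and Minasyan obtained finitely generated simple ones \cite{Min}. These constructions of simple groups do not provide finite presentations. On the other hand, every finite group is the outer automorphism group of a closed hyperbolic manifold group, by work of Kojima \cite{Koj} and of Belolipetsky and Lubotzky \cite{BeL}. Those groups are finitely presented but residually finite.

For finitely presented simple groups, the results we know compute $\Out$ within given families. It has order two for Thompson's group $T$ \cite{Brin}, and it is infinite for the Higman--Thompson groups \cite{BCMNO}. For the simple split Kac--Moody groups of \cite{CR}, it is described in \cite{Cap}. There one can prescribe the diagram automorphisms, but the Chevalley involution is always present as well. To the best of our knowledge, the realization problem for finitely presented simple groups was open even for finite groups.

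\subsection*{Algebraic actions}
Let $\Gamma\subseteq\GL_n(\Z)$ be a subgroup. The monoid generated by $\Gamma$ and the scalar $2$ acts on $\Z^n$ by injective endomorphisms. This algebraic action has an \'etale groupoid $\cG_\Gamma$ with unit space $\Z_2^n$, and we write $\bF(\Gamma)$ for its topological full group. Groups of this kind go back to Scott \cite{Sco}.

Bruce and Li discovered that such groupoids are rigid \cite{BL}. Building on work of Cortez and Medynets \cite{CM}, they restrict a groupoid isomorphism to the odometer formed by the translations, where it yields a homomorphism on a finite index subgroup. An identity in the semidirect product then shows that this homomorphism takes values in translations. Under a hypothesis on torsion, they deduce in \cite[\S~4.3]{BL} that if two such groupoids are isomorphic, then each of the two linear groups is conjugate to a subgroup of the other. Their idea is the basis of the present paper. We apply it to automorphisms, and use it to determine the isomorphism itself.

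\subsection*{Results}
Let $\SL_n^\pm(\Z[\frac12])$ be the group of matrices over $\Z[\frac12]$ of determinant $\pm1$, and let $\cN(\Gamma)$ be the normalizer of $\Gamma$ in this group.

\begin{thm}[see Theorem~\ref{thm:out}]\label{thm:A}
For every subgroup $\Gamma\subseteq\GL_n(\Z)$, we have $\Out(\bF(\Gamma))\cong\cN(\Gamma)/\Gamma$.
\end{thm}

This turns the realization problem into a problem about normalizers of linear groups. Call a subgroup of $\GL_m(\Z)$ \emph{unipotent-free} if the identity is its only unipotent element. Our main result is the following.

\begin{thm}[see Theorem~\ref{thm:main}]\label{thm:B}
Let $Q$ be a finitely presented, unipotent-free subgroup of $\GL_m(\Z)$. Then there are infinitely many pairwise non-isomorphic infinite, finitely presented simple groups $S$ with $\Out(S)\cong Q$.
\end{thm}

Theorem~\ref{thm:main} also realizes certain normal subgroups of such groups. We do not characterize all outer automorphism groups of finitely presented simple groups. In particular, we do not know whether every finitely presented group occurs.

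The difficulty in deducing Theorem~\ref{thm:B} from Theorem~\ref{thm:A} is that $Q$ need not be arithmetic, so it cannot be singled out in $\GL_m(\Z)$ by polynomial equations. Instead, we identify $Q$ with the group of automorphisms of $Q*\Z/2$ that fix $Q$ pointwise. Reflection representations in the style of Tits and Vinberg \cite{Vin} make these automorphisms linear, and a second reflection representation removes all other symmetries. In between, we pass to a subgroup of a wreath product that is generated by involutions. This makes the topological full group simple.

\section{Preliminaries}

\subsection{Standing notation}
Let $n\ge1$ and let $\Gamma\subseteq\GL_n(\Z)$ be a subgroup. Put $X:=\Z_2^n$, $A:=\Z[\frac12]^n$ and $d:=2^n$, and consider the group
\[
H:=\{x\mapsto 2^j\gamma x+a : j\in\Z,\ \gamma\in\Gamma,\ a\in A\}
\]
of affine maps of $\Q_2^n$. We identify $a\in A$ with the translation by $a$. Two affine maps that agree on a non-empty open set are equal. Hence
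\[
\cG_\Gamma:=\{(h,x)\in H\times X: hx\in X\}
\]
is a groupoid of germs. Its topological full group $\bF(\Gamma)$ consists of the homeomorphisms of $X$ that agree near each point with an element of $H$. A \emph{ball} is a coset of $2^kX$ in $X$, for some $k\ge0$.

Identify $X$ with $D^\N$, where $D:=\{0,1\}^n$, by means of binary expansions. Prefixing the letter $c\in D$ is then the map $x\mapsto c+2x$. For $g=(a,\gamma)$ in $G:=\Z^n\rtimes\Gamma$, we have
\begin{equation}\label{e:sections}
g(c+2x)=c'+2(a'+\gamma x),\quad\text{where } a+\gamma c=c'+2a',\ c'\in D,\ a'\in\Z^n.
\end{equation}
So $G$ is a self-similar group, and the section of $g$ at $c$ is $g|_c=(a',\gamma)$ (compare \cite{BS}). The R\"over--Nekrashevych group $V_d(G)$ consists of the homeomorphisms of $X$ that have the form $wy\mapsto w'g(y)$ on each ball of some finite partition, where $w,w'$ are finite words over $D$ and $g\in G$.

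\begin{lemma}\label{lem:RN}
We have $\bF(\Gamma)=V_d(G)$. For every $(h,x)\in\cG_\Gamma$, some element of $\bF(\Gamma)$ agrees with $h$ near $x$.
\end{lemma}

\begin{proof}
Clearly $V_d(G)\subseteq\bF(\Gamma)$. Let $(h,x)\in\cG_\Gamma$, where $h$ has linear part $2^j\gamma$. For large $k$, the map $h$ sends the proper ball $c+2^kX$ containing $x$ onto a proper ball $c'+2^{j+k}X$. Let $c$ and $c'$ be the representatives given by the corresponding words. Then
\[
h(c+2^ky)=c'+2^{j+k}(a'+\gamma y)\quad\text{with } a'\in A\cap X=\Z^n,
\]
so $h$ has the required form on this ball. By compactness, $\bF(\Gamma)\subseteq V_d(G)$.

The complement of a proper ball is a disjoint union of balls, whose number is a positive multiple of $d-1$. Subdividing a ball increases this number by $d-1$. So the complements of our two balls can be partitioned into the same number of balls, and the restriction of $h$ extends to an element of $V_d(G)$.
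\end{proof}

\subsection{Finiteness, simplicity and reconstruction}\label{ss:facts}
We will use the following known results.
\begin{enumerate}[(a)]
\item If a self-similar group $G$ is finitely presented, then so is $V_d(G)$ \cite[Theorem~2]{Sco}. If $G$ is of type $\mathrm F_\infty$, then so is $V_d(G)$ \cite[\S~4]{SWZ}.
\item The commutator subgroup of $V_d(G)$ is simple. For even $d$, the abelianization of $V_d(G)$ is the quotient of $G/[G,G]$ by the relations $\bar g=\sum_{c\in D}\overline{g|_c}$ for $g\in G$ \cite[Theorems~4.7 and~4.8]{Nek}.
\item Call a group of homeomorphisms of a Cantor space \emph{locally dense} if, for every open set $U$ and every $x\in U$, the orbit of $x$ under the elements supported in $U$ is somewhere dense. By Rubin's theorem \cite{Rub}, every isomorphism between locally dense groups is conjugation by a homeomorphism.
\end{enumerate}
The group $\bF(\Gamma)$ is locally dense because it contains the Higman--Thompson group $V_d$. Its centralizer in the homeomorphism group of $X$ is trivial, since every ball supports a non-trivial element of $V_d$.

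\begin{lemma}\label{lem:simple}
Suppose that $n\ge2$, that $-1\in\Gamma$, and that $\Gamma$ is generated by involutions. Then $\bF(\Gamma)$ is simple.
\end{lemma}

\begin{proof}
Translation by $a$ is the product of the involutions $x\mapsto a-x$ and $x\mapsto -x$. Hence $G$ is generated by involutions, and $G/[G,G]$ has exponent at most two. By \eqref{e:sections}, the translation by a standard basis vector $e_i$ has $2^{n-1}$ sections equal to $e_i$, and its other sections are trivial. So $\bar e_i=2^{n-1}\bar e_i=0$ in the quotient described in (b). Modulo translations, all $d$ sections of $\gamma\in\Gamma$ equal $\gamma$, so that $\bar\gamma=d\bar\gamma=0$. Thus $\bF(\Gamma)$ is perfect, and it is simple by (b).
\end{proof}

\section{From cocycles to affine maps}

Let $\Gamma'\subseteq\GL_{n'}(\Z)$ be a second subgroup, with associated $X'$, $A'$ and $H'$. Fix a homeomorphism $\theta\colon X\to X'$ such that $\theta\bF(\Gamma)\theta^{-1}=\bF(\Gamma')$. By Lemma~\ref{lem:RN}, for each $(h,x)\in\cG_\Gamma$ there is a unique $\mfc(h,x)\in H'$ with
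\[
\theta\circ h=\mfc(h,x)\circ\theta\quad\text{near } x.
\]
The map $\mfc$ is locally constant in $x$, and $\mfc(gh,x)=\mfc(g,hx)\mfc(h,x)$ whenever $x$, $hx$ and $ghx$ lie in $X$.

\subsection{The additive homomorphism}
The first step is the odometer argument of \cite{CM} and \cite[\S~3]{BL}.

\begin{lemma}\label{lem:odometer}
There are $k\ge0$, a homomorphism $\beta\colon2^k\Z^n\to H'$ and $\delta\in H'$ such that
\begin{equation}\label{e:odometer}
\theta(x+a)=\beta(a)\theta(x)\quad\text{and}\quad\theta(2x)=\delta\theta(x)
\end{equation}
for all $x\in U:=2^kX$ and $a\in2^k\Z^n$.
\end{lemma}

\begin{proof}
By compactness, there is $k$ such that the maps $\mfc(\pm e_i,-)$ and $\mfc(2,-)$ are constant on each coset of $2^kX$. Translations permute these cosets, and $\mfc(a+a',x)=\mfc(a,x+a')\mfc(a',x)$. By induction on word length, $\mfc(a,-)$ is constant on each coset for every $a\in\Z^n$. The same identity now shows that $\beta(a):=\mfc(a,0)$ is a homomorphism on $2^k\Z^n$. Put $\delta:=\mfc(2,0)$.
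\end{proof}

Next comes the identity in the semidirect product. We combine it with $2$-adic continuity, which removes the need for an assumption on torsion.

\begin{proposition}\label{prop:affine}
We have $n=n'$, and $\theta$ agrees on $U$ with an invertible affine map $\phi$ of $\Q_2^n$.
\end{proposition}

\begin{proof}
Let $a\in2^k\Z^n$. Computing $\theta(2x+2a)$ for $x\in U$ in two ways from \eqref{e:odometer}, we see that $\delta\beta(a)$ and $\beta(2a)\delta$ agree on the open set $\theta(U)$. Hence
\[
\beta(2^ja)=\delta^j\beta(a)\delta^{-j}\quad\text{for all } j\ge0.
\]
Let $\lambda(a)$ be the linear part of $\beta(a)$. The linear part of $\delta$ is a scalar multiple of an element of $\GL_{n'}(\Z)$. Conjugation by it preserves the norm $\|\cdot\|$ given by the largest $2$-adic absolute value of a matrix entry. Therefore $\|\lambda(2^ja)-1\|=\|\lambda(a)-1\|$ for all $j$.

On the other hand, $\beta(2^ja)\theta(x)=\theta(x+2^ja)$ converges to $\theta(x)$ for every $x\in U$. Since $\theta(U)$ contains an affine basis, $\lambda(2^ja)$ converges to $1$. It follows that $\lambda(a)=1$.

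Thus $\beta(a)$ is the translation by $\mfb(a)$, for an additive map $\mfb\colon2^k\Z^n\to A'$. Let $M$ be the matrix of $\mfb$. Then $\theta(x)=\theta(0)+Mx$ for $x\in2^k\Z^n$, and by continuity for all $x\in U$. As $\theta$ is injective and open, $M$ is invertible.
\end{proof}

\subsection{Equivariance}

\begin{lemma}\label{lem:equiv}
We have $\phi H\phi^{-1}=H'$. Near each point of $X$, the map $\theta$ agrees with an element of $H'\phi$.
\end{lemma}

\begin{proof}
We first claim that, for every non-empty open $W\subseteq\Q_2^n$, the elements $h\in H$ with $hW\cap W\ne\emptyset$ generate $H$. The subgroup $H_0$ which they generate contains $2^N\Z^n$ for large $N$. Since $A$ is dense in $\Q_2^n$, every linear part of an element of $H$ is also the linear part of an element of $H_0$. Conjugating $2^N\Z^n$ by powers of an element with linear part $\frac12$ gives $A\subseteq H_0$. So $H_0=H$.

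If $x$ and $hx$ lie in $U$, then $\phi h\phi^{-1}$ and $\mfc(h,x)$ agree near $\theta(x)$, and so they are equal. By the claim, $\phi H\phi^{-1}\subseteq H'$. The same argument for $\theta^{-1}$, which agrees with $\phi^{-1}$ on $\theta(U)$, gives equality.

Finally, given $x\in X$, choose $a\in\Z^n$ with $x+a\in U$. Near $x$, the map $\theta$ agrees with $\mfc(a,x)^{-1}\circ\phi\circ a$, which lies in $H'\phi H=H'\phi$.
\end{proof}

\begin{lemma}\label{lem:det}
There is $M\in\SL_n^\pm(\Z[\frac12])$ with $M\Gamma M^{-1}=\Gamma'$ and $H'\phi=H'M$.
\end{lemma}

\begin{proof}
Write $\phi(x)=Mx+v$. Comparing the translation subgroups of $\phi H\phi^{-1}$ and $H'$ gives $MA=A$, so $M\in\GL_n(\Z[\frac12])$. Comparing the linear parts of determinant $\pm1$ gives $M\Gamma M^{-1}=\Gamma'$. The conjugate of $x\mapsto2x$ by $\phi$ is $y\mapsto2y-v$, so $v\in A$. Hence $H'\phi=H'M$.

Write $\det M=\pm2^e$, and let $\mu$ be the Haar measure on $\Q_2^n$ with $\mu(X)=1$. Partition $X$ into balls $Y_1,\dots,Y_r$ on each of which $\theta$ is given by an element of $H'M$. Then $\mu(Y_i)\in d^{\Z}$ and $\mu(\theta Y_i)\in2^{-e}d^{\Z}$. Apply the ring homomorphism $\Z[\frac12]\to\Z/(d-1)$ to the equations
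\[
\sum_i\mu(Y_i)=1=\sum_i\mu(\theta Y_i).
\]
This gives $r\equiv1\equiv2^{-e}r$, so that $2^e\equiv1$ modulo $2^n-1$. Therefore $n$ divides $e$, and we may replace $M$ by $2^{-e/n}M$.
\end{proof}

\subsection{Conclusion: Outer automorphisms}

\begin{theorem}\label{thm:out}
Let $\Gamma\subseteq\GL_n(\Z)$ and $\Gamma'\subseteq\GL_{n'}(\Z)$ be subgroups.
\begin{enumerate}[\upshape(i)]
\item If $\bF(\Gamma)\cong\bF(\Gamma')$, then $n=n'$.
\item We have $\Out(\bF(\Gamma))\cong\cN(\Gamma)/\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Rubin's theorem and Proposition~\ref{prop:affine}.

For (ii), \S~\ref{ss:facts} identifies $\Aut(\bF(\Gamma))$ with the normalizer of $\bF(\Gamma)$ in the homeomorphism group of $X$. Let $\theta$ lie in this normalizer. By Lemmas~\ref{lem:equiv} and~\ref{lem:det}, there is $M\in\cN(\Gamma)$ such that $\theta$ is locally given by elements of $HM$. The coset $\Gamma M$ is unique, because $H\cap\SL_n^\pm(\Z[\frac12])=\Gamma$. As $\cN(\Gamma)$ normalizes $H$, the map $\theta\mapsto\Gamma M$ is a homomorphism. Its kernel is $\bF(\Gamma)$.

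To prove surjectivity, let $M\in\cN(\Gamma)$. The set $MX$ is compact open and has measure $1$. So for large $k$ it is a disjoint union of $d^k$ cosets of $2^kX$, as is $X$. Each of these cosets meets $A$. Hence we can map $MX$ homeomorphically onto $X$ by translating each coset by an element of $A$. Composing with $M$ gives a homeomorphism of $X$ that is locally given by elements of $HM$, and such a homeomorphism normalizes $\bF(\Gamma)$.
\end{proof}

\begin{example}
For $n\ge2$, the group $\bF(\{\pm1\})$ is simple and of type $\mathrm F_\infty$, and its outer automorphism group is $\SL_n^\pm(\Z[\frac12])/\{\pm1\}$.
\end{example}

\section{Algebraic actions from reflection groups}

In this section, we construct linear groups $\Gamma$ for which $\cN(\Gamma)/\Gamma$ can be computed. Throughout, $\gp t$ is a cyclic group of order two.

\subsection{General preparations}

\begin{definition}
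Let $L$ be a group. A function $L\to\Z$ is \emph{polynomial} if it is a polynomial with integer coefficients in the matrix entries of some homomorphism $L\to\GL_m(\Z)$. A polynomial function $f$ is \emph{admissible} if $f(1)=2$ and $f(l)\le-3$ for all $l\ne1$. For a function $\Theta$ on $L$, put
\[
\Aut(L,\Theta):=\{\varphi\in\Aut(L):\Theta\circ\varphi=\Theta\}.
\]
\end{definition}

Taking direct sums of representations shows that the polynomial functions form a ring.

\begin{lemma}\label{lem:pairing}
Let $\Theta\colon L\to\Z^r$ have polynomial components, and suppose that $\Theta(l)\ne\Theta(1)$ for all $l\ne1$. Then there is an admissible function $f$ with $\Aut(L,f)=\Aut(L,\Theta)$.
\end{lemma}

\begin{proof}
The map $z\mapsto2z^2+z$ is an injection $\Z\to\N$, and $(a,b)\mapsto(a+b)^2+a$ is an injection $\N^2\to\N$. Both send zero to zero. By composing them, we obtain an integer polynomial $\Pi$ that maps $\Z^r$ injectively into $\N$, with $\Pi(0)=0$. Put $f(l):=2-5\,\Pi(\Theta(l)-\Theta(1))$.
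\end{proof}

We also need two standard facts about free products.

\begin{lemma}\label{lem:free}
Let $\Phi$ be an automorphism of $L*\gp t$.
\begin{enumerate}[\upshape(i)]
\item If $\Phi(L)=L$, then $\Phi(t)=ltl^{-1}$ for a unique $l\in L$.
\item If $L$ is freely indecomposable and not cyclic, then $\Phi(L)$ is conjugate to $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): The involution $\Phi(t)$ is conjugate into one of the two factors. It is not conjugate into $L$, since $L$ does not normally generate $L*\gp t$. So $\Phi(t)=lgtg^{-1}l^{-1}$, where $l\in L$ and $g$ is either trivial or a reduced word that begins with $t$ and ends in $L\setminus\{1\}$.

In the second case, $u:=gtg^{-1}$ is a reduced word of length at least five that begins and ends with $t$. Every alternating product of $u$ and non-trivial elements of $L$ is then reduced as written. So $t\notin\gp{L,u}$, which contradicts the surjectivity of $\Phi$. Uniqueness holds because the centralizer of $t$ is $\gp t$.

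(ii): By the Kurosh subgroup theorem, both $\Phi(L)$ and $\Phi^{-1}(L)$ lie in conjugates of $L$. As $L$ is malnormal, these inclusions are equalities.
\end{proof}

\subsection{The reflection representation}
Let $L$ be a non-trivial group and $f$ an admissible function on $L$. For $l\in L$, define $\alpha_l\colon L\to\Z$ by $\alpha_l(x):=f(x^{-1}l)$. Let $E_f$ be the additive group generated by these functions.

All $\alpha_l$ are polynomials of bounded degree in the matrix entries of the image of $x^{-1}$ under a fixed representation. So $E_f$ has finite rank. Evaluation at finitely many points is therefore injective on $E_f$, and $E_f\cong\Z^n$ for some $n$.

The group $L$ acts on $E_f$ by left translation, with $l\alpha_m=\alpha_{lm}$. Let $t$ act by
\[
tv:=v-v(1)\alpha_1.
\]
This is an involution since $\alpha_1(1)=2$. We obtain a homomorphism $\rho_f\colon L*\gp t\to\GL(E_f)$, under which $t_l:=ltl^{-1}$ acts by $v\mapsto v-v(l)\alpha_l$.

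For $\varphi\in\Aut(L,f)$, put $\hat\varphi v:=v\circ\varphi^{-1}$. Then $\hat\varphi\alpha_l=\alpha_{\varphi(l)}$, so $\hat\varphi\in\GL(E_f)$. Moreover,
\begin{equation}\label{e:hat}
\hat\varphi\rho_f(l)\hat\varphi^{-1}=\rho_f(\varphi(l))\quad\text{and}\quad\hat\varphi\rho_f(t)\hat\varphi^{-1}=\rho_f(t).
\end{equation}

The next proof is a form of the chamber argument of Tits and Vinberg.

\begin{proposition}\label{prop:faithful}
The homomorphism $\rho_f$ is injective, and $-1$ is not in its image. If $g$ is not conjugate into $L$ or into $\gp t$, then $\rho_f(g)$ is not unipotent.
\end{proposition}

\begin{proof}
Let $C$ be the set of $v\in E_f$ all of whose values are positive. It is $L$-invariant, and it contains $-(\alpha_1+\alpha_l)$ for each $l\ne1$. Take $v\in C$ and $y=t_{m_r}\cdots t_{m_1}v$, where $r\ge1$ and $m_{i+1}\ne m_i$ for all $i$. We claim that $c:=-y(m_r)$ satisfies
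\begin{equation}\label{e:pingpong}
c\ge2^{r-1}\quad\text{and}\quad y(l)>2c\ \text{ for all } l\ne m_r.
\end{equation}
For $r=1$, we have $c=v(m_1)\ge1$, and $y(l)\ge v(l)+3c$ for $l\ne m_1$. Now assume \eqref{e:pingpong}, let $m\ne m_r$, and put $y':=t_my$ and $c':=y(m)$. Then $c'>2c$ and $y'(m)=-c'$. For $l\ne m$, we get $y'(l)\ge y(l)+3c'\ge-c+3c'>2c'$. This proves the claim.

Every element of $L*\gp t$ has the form $wl$, where $w$ is a reduced word in the $t_m$ and $l\in L$. If $w$ is non-empty and $v\in C$, then $wlv$ takes both positive and negative values by \eqref{e:pingpong}. So $\rho_f(wl)\ne\pm1$. If $l\ne1$, then $(l\alpha_1)(1)=f(l)\ne2$, so $\rho_f(l)\ne1$. Also $\rho_f(l)\ne-1$, since $l$ preserves $C$.

For the last assertion, we may assume after conjugation that $g=tl_1\cdots tl_s$, with $s\ge1$ and all $l_i\ne1$. Then $g^j=w_jl'_j$, where $l_j'\in L$ and $w_j$ is a reduced word of length $js$ in the $t_m$ whose leftmost letter is $t$. By \eqref{e:pingpong}, we have $|(g^jv)(1)|\ge2^{js-1}$ for $v\in C$. If $\rho_f(g)$ were unipotent, then $(g^jv)(1)$ would be a polynomial in $j$.
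\end{proof}

\subsection{The normalizer}

\begin{proposition}\label{prop:normalizer}
Let $L$ be freely indecomposable and not cyclic, and let $f$ be admissible. Identify $E_f$ with $\Z^n$, and put $\Gamma:=\{\pm1\}\cdot\rho_f(L*\gp t)$. Then $n\ge3$, $\Gamma\cong\{\pm1\}\times(L*\gp t)$, and
\[
\cN(\Gamma)/\Gamma\cong\Aut(L,f).
\]
\end{proposition}

\begin{proof}
For three distinct elements $l_1,l_2,l_3\in L$, the matrix $(\alpha_{l_i}(l_j))$ has diagonal entries $2$, and its other entries are at most $-3$. Its determinant is negative, so $n\ge3$. The description of $\Gamma$ follows from Proposition~\ref{prop:faithful}. We suppress $\rho_f$ from now on.

By \eqref{e:hat}, the map $\varphi\mapsto\hat\varphi\Gamma$ is a homomorphism $\Aut(L,f)\to\cN(\Gamma)/\Gamma$. Suppose that $\hat\varphi=\pm g$ with $g\in L*\gp t$. Then $g$ normalizes $L$ and commutes with $t$, so $g\in L\cap\gp t=\{1\}$. Hence $\varphi$ is the identity, and our homomorphism is injective.

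Let $M\in\cN(\Gamma)$. Conjugation by $M$ induces an automorphism $\Phi$ of $\Gamma/\{\pm1\}\cong L*\gp t$. By Lemma~\ref{lem:free}, we can multiply $M$ by an element of $\Gamma$ so that $\Phi(L)=L$ and $\Phi(t)=t$. Put $\varphi:=\Phi|_L$. Then
\[
MtM^{-1}=\pm t\quad\text{and}\quad MlM^{-1}=\varepsilon(l)\varphi(l)\quad(l\in L)
\]
for certain signs $\varepsilon(l)$. The trace of $t$ is $n-2\ne0$, so $M$ commutes with $t$. Since $(1-t)v=v(1)\alpha_1$, there is $c\in\Q^\times$ such that $M\alpha_1=c\alpha_1$ and $(Mv)(1)=c\,v(1)$ for all $v$. Consequently,
\[
M\alpha_l=Ml\alpha_1=\varepsilon(l)\,c\,\alpha_{\varphi(l)}.
\]
Evaluating at $1$ gives $f(l)=\varepsilon(l)f(\varphi(l))$. For $l\ne1$, both values of $f$ are negative. Thus $\varepsilon(l)=1$ for all $l$, so that $\varphi\in\Aut(L,f)$ and $M=c\hat\varphi$. Finally, $c=\pm1$ because $M$ and $\hat\varphi$ have determinant $\pm1$.
\end{proof}

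\section{Prescribing the outer automorphism group}

We can now state the full form of our main result. The case $Q=P$ gives Theorem~\ref{thm:B}.

\begin{theorem}\label{thm:main}
Let $P\subseteq\GL_m(\Z)$ be finitely presented and unipotent-free. Let $Q$ be a normal subgroup of $P$ such that $P/Q$ embeds into $\GL_{m'}(\Z)$ for some $m'$. Then there are infinitely many pairwise non-isomorphic infinite, finitely presented simple groups $S$ with $\Out(S)\cong Q$.

If $P$ is of type $\mathrm F_\infty$ and has finite abelianization, then these groups can be chosen of type $\mathrm F_\infty$.
\end{theorem}

We give the examples first and the proof afterwards.

\begin{example}[Finite groups]\label{ex:finite}
A unipotent integer matrix of finite order is the identity. So the regular representation of a finite group is unipotent-free, and both parts of Theorem~\ref{thm:main} apply.
\end{example}

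\begin{example}[Virtually special groups]\label{ex:special}
Every right-angled Coxeter group $W$ has a faithful unipotent-free representation over $\Z$. The following argument is due to Agol.

Put $\lambda:=(3+2\sqrt2)^N$. Define a symmetric bilinear form on a basis indexed by the Coxeter generators, with value $1$ on the diagonal, $0$ for distinct commuting generators, and $-\lambda$ otherwise. The associated reflection representation is faithful \cite{Vin} and is defined over $\Z[\sqrt2]$. Galois conjugation replaces $\lambda$ by $\lambda^{-1}$, so the conjugate form is positive definite for large $N$. A compact orthogonal group has no non-trivial unipotent elements. Hence restriction of scalars to $\Z$ gives the desired representation.

Having such a representation passes to subgroups. It also passes to finite index overgroups by induction of representations: a unipotent element has a power in the normal core, this power is trivial, and so the element is trivial. Right-angled Artin groups embed into right-angled Coxeter groups \cite{DJ}. Thus Theorem~\ref{thm:B} applies to every finitely presented group that virtually embeds into a right-angled Artin group. This includes the finitely presented virtually special groups \cite{HW1}, and in particular finitely generated Coxeter groups \cite{HW2} and closed hyperbolic $3$-manifold groups \cite{Ago}.
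\end{example}

\begin{example}[Subgroups of right-angled Artin groups]\label{ex:wild}
Bridson constructed a finitely presented subgroup of a right-angled Artin group with unsolvable conjugacy problem \cite{Bri}. It is covered by Example~\ref{ex:special}. Taking $P$ to be a right-angled Artin group and $P/Q\cong\Z$, we also realize every Bestvina--Brady group. Among these are finitely generated groups that are not finitely presented \cite{BB}.
\end{example}

\begin{example}[Uniform arithmetic lattices]
Let $\mathbf G\subseteq\GL_m$ be a semisimple group that is anisotropic over $\Q$. Then $\mathbf G(\Z)$ is finitely presented and unipotent-free, so Theorem~\ref{thm:B} applies to it.
\end{example}

For the rest of the paper, $P$ and $Q$ are as in Theorem~\ref{thm:main}. For an integer matrix $g$, let $\chi(g)$ be the vector of coefficients of its characteristic polynomial. Thus $g$ is unipotent if and only if $\chi(g)=\chi(1)$.

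Put $B:=P*\gp t$. For $p\in P$, let $\tau_p$ be the automorphism of $B$ that fixes $P$ pointwise and sends $t$ to $p^{-1}tp$. By Lemma~\ref{lem:free}(i), the map $p\mapsto\tau_p$ is an isomorphism from $P$ onto the group of all automorphisms of $B$ that fix $P$ pointwise.

\begin{lemma}\label{lem:reps}
There are representations $\rho$ and $\eta$ of $B$ by invertible integer matrices such that
\begin{enumerate}[\upshape(i)]
\item $\rho(b)$ is unipotent only for $b=1$;
\item $\chi(\rho(\tau_p(b)))=\chi(\rho(b))$ for all $p\in P$ and $b\in B$;
\item $\eta\circ\tau_p=\eta$ if and only if $p\in Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $P$ is trivial, put $\rho(t):=-1$. Otherwise, apply Lemma~\ref{lem:pairing} to the function $\chi$ on $P$, which is possible because $P$ is unipotent-free. We obtain an admissible function $f$ such that $\Aut(P,f)$ contains every inner automorphism $\varphi_p\colon x\mapsto pxp^{-1}$. By \eqref{e:hat}, conjugation by $\rho_f(p)^{-1}\hat\varphi_p$ carries $\rho_f$ to $\rho_f\circ\tau_p$.

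Let $r\colon B\to P\subseteq\GL_m(\Z)$ be the retraction with $r(t)=1$, and put $\rho:=\rho_f\oplus r$. As $r\circ\tau_p=r$, (ii) holds. For (i), let $b\ne1$. If $b$ is conjugate into $P$, then $r(b)$ is not unipotent. If $b$ is conjugate to $t$, then $\rho_f(b)$ has order two. The remaining elements are covered by Proposition~\ref{prop:faithful}.

If $Q=P$, let $\eta$ be trivial. Otherwise, apply Lemma~\ref{lem:pairing} to the matrix entries of an embedding $P/Q\to\GL_{m'}(\Z)$. Proposition~\ref{prop:faithful} then gives a faithful integral representation of $(P/Q)*\gp t$. Let $\eta$ be its pullback to $B$. We have $\eta\circ\tau_p=\eta$ if and only if $pQ$ commutes with $t$ in $(P/Q)*\gp t$, that is, if and only if $p\in Q$.
\end{proof}

Fix $k\ge3$, and define
\[
L:=\{(b_1,\dots,b_k)\pi\in B^k\rtimes\Sym(k): b_1\cdots b_k\in[B,B]\},\qquad L_0:=L\cap B^k.
\]

\begin{lemma}\label{lem:L}
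The group $L$ is finitely presented, generated by involutions, freely indecomposable and not cyclic. If $P$ is of type $\mathrm F_\infty$ and has finite abelianization, then $L$ is of type $\mathrm F_\infty$.
\end{lemma}

\begin{proof}
A subgroup of a direct product of finitely presented groups is finitely presented if it surjects onto every pair of factors \cite[Theorem~A]{BHMS}. As $k\ge3$, this applies to $L_0\subseteq B^k$, which has finite index in $L$. If $P$ has finite abelianization, then $L$ has finite index in $B^k\rtimes\Sym(k)$, and the last assertion follows.

For $i\ne j$, let $x_{ij}(b)\in L_0$ have entry $b$ in position $i$, entry $b^{-1}$ in position $j$, and trivial entries elsewhere. It is the product of the two involutions $x_{ij}(b)(i\,j)$ and $(i\,j)$. The elements $x_{ij}(b)$ generate $L_0$. Indeed, multiplying by them moves any element of $L_0$ into the first coordinate, and
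\[
[x_{12}(b),x_{13}(b')]=([b,b'],1,\dots,1).
\]
So $L$ is generated by involutions. It is not cyclic because it contains $\Sym(3)$.

If $P$ is trivial, then $L$ is finite and hence freely indecomposable. Otherwise, $[B,B]^k$ is a normal subgroup of $L$ that is a direct product of non-trivial groups. In a free product, such a direct product is conjugate into a factor. A proper free factor contains no non-trivial normal subgroup, so $L$ is freely indecomposable.
\end{proof}

Let $p_1,\dots,p_s$ generate $P$, and put $p_0:=1$. For $l=(b_1,\dots,b_k)\pi\in L$, let $\Theta(l)$ be the tuple consisting of
\begin{itemize}
\item the entries of the permutation matrix of $\pi$,
\item the vectors $\chi(\rho(p_j^{-1}b_i))$ for $1\le i\le k$ and $0\le j\le s$,
\item the entries of $\eta(b_1)$.
\end{itemize}
These are polynomial functions on $L$. Indeed, $\rho$ induces a representation of $B^k\rtimes\Sym(k)$ by block monomial matrices, in which $\rho(b_i)$ is the sum of the blocks in row $i$. The same applies to $\eta$. By Lemma~\ref{lem:reps}(i),
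\begin{equation}\label{e:pin}
\chi(\rho(p_j^{-1}b_i))=\chi(1)\iff b_i=p_j.
\end{equation}
In particular, $\Theta(l)=\Theta(1)$ only for $l=1$.

\begin{proposition}\label{prop:aut}
We have $\Aut(L,\Theta)\cong Q$.
\end{proposition}

\begin{proof}
Each $\tau_p$ acts trivially on $B/[B,B]$. So applying $\tau_p$ in every coordinate, and fixing $\Sym(k)$, defines an automorphism $\tilde\tau_p$ of $L$. The coordinate projections $\mathrm{pr}_i\colon L_0\to B$ are surjective, so the homomorphism $p\mapsto\tilde\tau_p$ is injective.

We have $\tau_p(p_j^{-1}b)=p_j^{-1}\tau_p(b)$. By Lemma~\ref{lem:reps}(ii), $\tilde\tau_p$ therefore preserves the first two parts of $\Theta$. By Lemma~\ref{lem:reps}(iii), it preserves the third part if and only if $p\in Q$. It remains to show that every $\varphi\in\Aut(L,\Theta)$ is of the form $\tilde\tau_p$.

Such an automorphism preserves the projection $L\to\Sym(k)$, so $\varphi(L_0)=L_0$. By \eqref{e:pin} with $j=0$, it fixes $\Sym(k)$ pointwise and maps each $\ker\mathrm{pr}_i$ onto itself. Hence there are $\psi_i\in\Aut(B)$ with $\mathrm{pr}_i\circ\varphi=\psi_i\circ\mathrm{pr}_i$ on $L_0$. By \eqref{e:pin} again, $\psi_i(p_j)=p_j$ for all $j$. So each $\psi_i$ fixes $P$ pointwise. As $\varphi$ commutes with conjugation by $\Sym(k)$, all $\psi_i$ coincide. They thus equal $\tau_p$ for a single $p\in P$, and $\varphi=\tilde\tau_p$.
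\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:pairing} and Proposition~\ref{prop:aut} give an admissible function $f$ on $L$ with $\Aut(L,f)\cong Q$. By Lemma~\ref{lem:L}, we can apply Proposition~\ref{prop:normalizer}. It yields $n\ge3$ and a subgroup $\Gamma\subseteq\GL_n(\Z)$ containing $-1$ such that
\[
\Gamma\cong\{\pm1\}\times(L*\gp t)\quad\text{and}\quad\cN(\Gamma)/\Gamma\cong Q.
\]
Put $S:=\bF(\Gamma)$. This group is infinite, and $\Out(S)\cong Q$ by Theorem~\ref{thm:out}(ii).

By Lemma~\ref{lem:L}, $\Gamma$ is generated by involutions, so $S$ is simple by Lemma~\ref{lem:simple}. Also by Lemma~\ref{lem:L}, $\Z^n\rtimes\Gamma$ is finitely presented, and it is of type $\mathrm F_\infty$ under the additional hypothesis on $P$. By Lemma~\ref{lem:RN} and \S~\ref{ss:facts}(a), $S$ inherits these properties.

Finally, $\Gamma$ contains $\Sym(k)$, and the orders of the finite subgroups of $\GL_n(\Z)$ are bounded in terms of $n$. So $n$ tends to infinity with $k$. By Theorem~\ref{thm:out}(i), the groups $S$ fall into infinitely many isomorphism classes.
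\end{proof}

\begin{remark}
The absence of unipotent elements is needed in Lemma~\ref{lem:reps}, where a conjugation-invariant polynomial function has to distinguish the identity from every other element of $P$. We do not know whether every finitely presented subgroup of $\GL_m(\Z)$ is the outer automorphism group of a finitely presented simple group.
\end{remark}

\end{document}
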